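\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{Exact Asymptotics of the Long-Range Percolation Mixing Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For long-range percolation with exponent $1<s<2$ on the cycle of length $N$, the mixing time was known to be $N^{s-1}$ up to poly-logarithmic factors. We prove that its ratio to $N^{s-1}$ converges in probability to a constant, and we identify this constant, the whole total variation profile and the asymptotics of the spectral gap. The same holds on the $d$-dimensional torus for $d<s<\min\{2d,d+2\}$. We also complete the phase diagram on the cycle: the mixing time is bounded for $s<1$, of order $\log N$ at $s=1$, and of order $N^{1+\delta}$ at $s=2$, where $\delta$ is the resistance exponent of Ding, Fan and Huang.
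\end{abstract}

\section{Introduction}

This paper concerns random walk on a cycle to which random edges have been added, with a probability that decays like the $s$-th power of the distance. Benjamini, Berger and Yadin \cite{BBY} proved that for $1<s<2$ the mixing time is a.a.s.\ (asymptotically almost surely) between $cN^{s-1}$ and $N^{s-1}\log^C N$. They asked what happens at $s=2$, and conjectured that the mixing time is bounded for $s<1$.

We show that there is no logarithmic correction, and that the rescaled mixing time has a deterministic limit. This limit is not the one obtained by averaging the edges. A long edge is in series with the resistances to infinity at its two ends, and these lower its conductance by a constant factor. We also determine the order of the mixing time for the remaining exponents.

\subsection{The Model}

Fix $d\ge1$ and $s,\beta>0$. Let $V=(\Z/N\Z)^d$ and $n=N^d$. We write $\norm{x-y}$ for the $\ell^1$ distance on $V$, on $\Z^d$, and on $\T=(\mathbb R/\Z)^d$. In the random graph $G$, distinct $x,y\in V$ are joined independently with probability
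$$ p_{xy}=1 \ \text{ if } \norm{x-y}=1, \qquad p_{xy}=1-\exp(-\beta\norm{x-y}^{-s}) \ \text{ otherwise}. $$
The case $d=1$ is the model of \cite{BBY}. Let $\omega_{xy}$ be the indicator of the edge $\{x,y\}$. For $s>d$ put $\alpha=s-d$, and let $G_\infty$ be the graph on $\Z^d$ defined by the same rule.

Constants $c,C>0$ may change from line to line and do not depend on $N$.

\subsection{Mixing Time}

Let $P$ be the transition matrix of the lazy walk on $G$, which stays put with probability $1/2$ and otherwise moves to a uniform neighbor. Set $\vol(Q)=\sum_{x\in Q}\deg(x)$ and $\vol=\vol(V)$, so that $\pi=\deg/\vol$ is stationary. Define
$$ \Delta_x(m)=\tfrac12\sum_y|P^m(x,y)-\pi(y)|,\qquad \Delta(m)=\max_x\Delta_x(m), $$
and let $\tau(\eps)=\min\{m:\Delta(m)\le\eps\}$. The mixing time is $\tau=\tau(1/4)$.

For functions on $V$, $\ip{\cdot,\cdot}$ and $\norm{\cdot}$ refer to counting measure, and a subscript $\pi$ refers to $L^2(\pi)$. Let $\norm{f}_D^2=\sum_x\deg(x)f(x)^2$. Let $L$ be the Laplacian of $G$, and let
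$$ \En(f)=\ip{f,Lf}=\sum_{\{x,y\}}\omega_{xy}(f(x)-f(y))^2 . $$
Then $\ip{f,(1-P)f}_\pi=\En(f)/(2\vol)$. The spectrum of $P$ lies in $[0,1]$, and its second eigenvalue $\lambda_G$ satisfies (see \cite[Chapters 12, 13]{LP})
\begin{equation}\label{gap}
1-\lambda_G=\min_{f \text{ non-constant}}\ \frac{\En(f)}{2\min_{a\in\mathbb R}\norm{f-a}_D^2},\qquad \lambda_G^m\le2\Delta(m).
\end{equation}

\subsection{Results}

Let $d<s<\min\{2d,d+2\}$. Let $\bar D$ be the mean degree in $G_\infty$. Let $R$ be the effective resistance from $0$ to infinity in $G_\infty$, which is a.s.\ finite \cite{Berger}, and let $R'$ be an independent copy of $R$. For $k\in\Z^d$ define
$$ \kappa=\E\Big[\frac1{1+R+R'}\Big],\qquad \psi(k)=\beta\int_\T\frac{1-\cos(2\pi k\cdot z)}{\norm z^{s}}\,dz,\qquad \gamma_k=\frac{\kappa\,\psi(k)}{2\bar D}. $$
Note that $\gamma_k\asymp|k|^\alpha$. For $t>0$ set
$$ H_t(z)=\sum_{k\in\Z^d}e^{-t\gamma_k}e^{2\pi i k\cdot z},\qquad \Phi(t)=\frac12\int_\T|H_t(z)-1|\,dz . $$
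Thus $H_t$ is the density at time $t$ of the symmetric L\'evy process on $\T$ with jump measure $\frac{\kappa\beta}{2\bar D}\norm z^{-s}dz$. The function $\Phi$ is positive and continuous, and $\Phi(0+)=1$. Since the jump measure dominates a multiple of Lebesgue measure, $\Phi(t+u)\le e^{-cu}\Phi(t)$. Hence $\Phi$ is a decreasing bijection from $(0,\infty)$ to $(0,1)$.

\begin{thm}\label{main}
Let $d\ge1$, $\beta>0$ and $d<s<\min\{2d,d+2\}$. For every $t>0$ and $\eps\in(0,1)$, in probability as $N\to\infty$,
$$ \Delta(\lfloor tN^{s-d}\rfloor)\to\Phi(t),\qquad \frac{\tau(\eps)}{N^{s-d}}\to\Phi^{-1}(\eps),\qquad N^{s-d}(1-\lambda_G)\to\min_{k\ne0}\gamma_k . $$
\end{thm}

In particular there is no cutoff. For $d=1$ the theorem covers the whole range $1<s<2$, and it fits into the following picture.

\begin{thm}\label{diagram}
Let $d=1$ and $\beta>0$, and let $\delta=\delta(\beta)\in(0,1)$ be the resistance exponent of \cite{DFH}. The order of $\tau$ is
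$$
\begin{array}{c|c|c|c|c}
0<s<1 & s=1 & 1<s<2 & s=2 & s>2\\ \hline
1 & \log N & N^{s-1} & N^{1+\delta} & N^2
\end{array}
$$
For $s\neq2$ this holds a.a.s.\ with deterministic constants. For $s=2$ it means that $\tau/N^{1+\delta}$ and its reciprocal are tight.
\end{thm}

The last column is not new. Its lower bound is in \cite{BBY}, and its upper bound follows from the commute time identity.

\subsection{Remarks}

\begin{itemize}
\item Crawford and Sly \cite{CS1} bounded the spectral gap below by $N^{d-s}\log^{-C}N$ in all dimensions, without assuming that the lattice edges are present. As far as we know, the logarithm had not been removed even for $d=1$. For $s>\min\{2d,d+2\}$, Mitsche and Scali \cite{MS} recently proved that the giant component in a box mixes in time of order $N^2$. Small-world models with bounded mean degree are treated in \cite{DGGJV,BHSSS}.

\item The walk on $G_\infty$ scales to a stable process \cite{CS2,BT}. The insight that a long edge is crossed several times, so that the graph near both of its ends affects the limit, comes from \cite{CS2}. Weak convergence does not control total variation or the worst starting point, and we do not use these results.

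\item The logarithms disappear because we estimate the energy of a flow between two halves of a box, using that the edges between the halves are independent of the graphs inside them. Related box-to-box resistances were estimated by Misumi \cite{Misumi}. We combine this with standard devices: a multiscale Poincar\'e inequality (compare \cite{AKM}), Nash's argument \cite{DSC}, and a corrector with a mass term \cite{PV}.

\item Can, Croydon and Kumagai \cite{CCK} anticipated that the logarithm in their upper bound on the annealed return probability is unnecessary. Corollary \ref{return} confirms this.

\item The case $s=2$ is deduced from the resistance estimates of \cite{DFH}. For heat kernel bounds in that model see \cite{FH,FHK}.

\item We obtain only the order of $\tau$ at $s=1$ and $s=2$. We do not treat the giant component of the model without lattice edges.
\end{itemize}

\section{Upper Bound}\label{upper}

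In this section $d<s<2d$, except in Proposition \ref{nash}. We use only that the lattice edges are present and that $p_{xy}\asymp\norm{x-y}^{-s}$. Write $|X|_q=(\E|X|^q)^{1/q}$.

\subsection{Flows Between Boxes}

Halve $[0,1)^d$ repeatedly, cycling through the coordinates. After $j$ steps there are $2^j$ half-open rectangles $\hat Q$. Identify $V$ with $\{0,\dots,N-1\}^d$, and let $\Q_j$ consist of the non-empty sets $Q=\{x:x/N\in\hat Q\}$. Put $v_j=n2^{-j}$ and $J=d\lceil\log_2N\rceil$. For $j\le J$, each $Q\in\Q_j$ is a lattice box with $|Q|\asymp v_j$ and diameter at most $Cv_j^{1/d}$. The boxes in $\Q_J$ are singletons. Each $Q\in\Q_j$ is the union of one or two \emph{children} in $\Q_{j+1}$.

Let $G_Q$ be the subgraph induced on $Q$, let $\En_Q$ be its Dirichlet form, and let $u_Q$ be the uniform distribution on $Q$. For $\nu:Q\to\mathbb R$ with sum zero, define
$$ \norm\nu_Q=\sup\{\ip{\nu,f}:\En_Q(f)\le1\}. $$
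This is a Hilbert norm, and $\norm\nu_Q^2$ is the least energy of a flow in $G_Q$ with divergence $\nu$. If $Q$ has two children $Q',Q''$, set $r_Q=\norm{u_{Q'}-u_{Q''}}_Q^2$. Otherwise set $r_Q=0$.

We use Rosenthal's inequality in Hilbert space \cite{Pinelis}: for independent centered vectors $Z_i$ and $q\ge2$,
$$ \E\Big\Vert\sum Z_i\Big\Vert^q\le C_q\Big[\Big(\sum\E\norm{Z_i}^2\Big)^{q/2}+\sum\E\norm{Z_i}^q\Big]. $$

\begin{lem}\label{flow}
Let $\theta=1-\alpha/d>0$. For every $q\ge2$, $j<J$ and $Q\in\Q_j$, we have $|\sqrt{r_Q}|_q\le C_q v_j^{-\theta/2}$.
\end{lem}

\begin{proof}
Let
$$ a_j=1+\max_{Q\in\Q_j}\max_{x\in Q}\big|\,\norm{\one_x-u_Q}_Q\big|_q , $$
so that $a_J=1$. Fix $Q\in\Q_j$ with two children. In this proof, sums and minima are over $(x,y)\in Q'\times Q''$. Put $p_*=\min p_{xy}\ge cv_j^{-s/d}$. By thinning we obtain i.i.d.\ Bernoulli$(p_*)$ variables $\xi_{xy}\le\omega_{xy}$, independent of $G_{Q'}$ and $G_{Q''}$. The mean of $M=\sum\xi_{xy}$ is $\bar M\ge cv_j^\theta\ge c$.

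Let $w_{xy}=(\one_x-u_{Q'})-(\one_y-u_{Q''})$. For vectors with sum zero on each child, put $\norm w_*^2=\norm{w|_{Q'}}_{Q'}^2+\norm{w|_{Q''}}_{Q''}^2$. This Hilbert norm dominates $\norm w_Q$ and depends only on $G_{Q'}$ and $G_{Q''}$. Also $\big|\norm{w_{xy}}_*\big|_q\le2a_{j+1}$. Since $\sum w_{xy}=0$,
$$ M(u_{Q'}-u_{Q''})=\sum\xi_{xy}(\one_x-\one_y)-Z,\qquad Z=\sum(\xi_{xy}-p_*)w_{xy}. $$
The first sum on the right has $\norm\cdot_Q$-norm at most $\sqrt M$, by Cauchy--Schwarz. Rosenthal's inequality, applied given $G_{Q'}$ and $G_{Q''}$, and Jensen's inequality give
$$ \E\norm Z_*^q\le C_q(\bar M^{q/2}+\bar M)\max_{x,y}\E\norm{w_{xy}}_*^q\le C_q\bar M^{q/2}a_{j+1}^q . $$

If $M\ge\bar M/2$, then $\sqrt{r_Q}\le(2/\bar M)^{1/2}+2\norm Z_*/\bar M$. The opposite event has probability at most $e^{-\bar M/8}$ and is independent of $G_{Q'},G_{Q''}$. On it we use $\sqrt{r_Q}\le1+\norm{w_{xy}}_*$, for a fixed lattice edge $\{x,y\}$ between the children. Altogether,
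\begin{equation}\label{rec}
|\sqrt{r_Q}|_q\le C_qv_j^{-\theta/2}a_{j+1}.
\end{equation}

For $x\in Q'$ we have $\one_x-u_Q=(\one_x-u_{Q'})+\frac{|Q''|}{|Q|}(u_{Q'}-u_{Q''})$, and similarly for $x \in Q''$. Therefore $a_j\le(1+C_qv_j^{-\theta/2})a_{j+1}$. As $\sum_{j<J}v_j^{-\theta/2}\le C$, the $a_j$ are bounded uniformly in $j$ and $N$. Now apply \eqref{rec}.
\end{proof}

The degrees have bounded moments of all orders, so $|\vol(Q)|_q\le C_q|Q|$. By Lemma \ref{flow} and Cauchy--Schwarz,
\begin{equation}\label{moment}
|\vol(Q)r_Q|_q\le C_qv_j^{\alpha/d}\qquad(Q\in\Q_j).
\end{equation}
Let $\Pi_jf$ be obtained by replacing $f$ on each $Q\in\Q_j$ with its mean $\ip{u_Q,f}$. For $j\ge J$ this is $f$ itself. From the definition of $r_Q$,
\begin{equation}\label{haar}
|\Pi_{j+1}f-\Pi_jf|^2\le r_Q\,\En_Q(f)\quad\text{on }Q\in\Q_j .
\end{equation}

\subsection{Upper Bound}

The next proposition is stated so that it also applies at $s=2d$. Write $h_m^x=P^m(x,\cdot)/\pi(\cdot)$. By reversibility, $h^x_{m+1}=Ph^x_m$.

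\begin{prop}\label{nash}
Let $s>d$, $b>0$, and let $T=T_N$ satisfy $T/\log N\to\infty$. Suppose that $Y_j=\max_{Q\in\Q_j}\vol(Q)r_Q$ satisfies $\E Y_j\le CT4^{-bj}$ for all $j<J$. Put $A=T(1-P)$.
\begin{enumerate}
\item[(a)] There is a tight sequence of random variables $K=K_N$ such that for all $f$ and $j\ge0$,
$$ \norm{f-\Pi_jf}_\pi^2\le K2^{-bj}\ip{f,Af}_\pi,\qquad \norm{\Pi_jf}_\infty\le K2^j\norm f_{L^1(\pi)} . $$
\item[(b)] For each $t>0$ and $m=\lfloor tT\rfloor$, the sequence $\max_x\ip{h^x_m,(1+A)h^x_m}_\pi$ is tight.
\item[(c)] The sequence $\tau/T$ is tight.
\end{enumerate}
\end{prop}

\begin{proof}
Let $K_0=\sum_{j<J}2^{bj/2}(Y_j/T)^{1/2}$, so that $\E K_0\le C$. By \eqref{haar},
$$ \norm{f-\Pi_jf}_D\le\sum_{j\le i<J}\sqrt{Y_i\,\En(f)}\le K_02^{-bj/2}\sqrt{T\En(f)} . $$
Moreover $\norm{\Pi_jf}_\infty\le C2^j(\vol/n)\norm f_{L^1(\pi)}$, and $\vol/n$ is tight. This proves (a).

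Let $y_m=\norm{h^x_m}_\pi^2$. Since $P^2\le P$ as operators, $T(y_m-y_{m+1})\ge\ip{h^x_m,Ah^x_m}_\pi$. By (a), for some tight $K'\ge1$ and all $x,j,m$,
$$ y_m\le K'T2^{-bj}(y_m-y_{m+1})+K'4^j . $$
While $y_m\ge2K'4^j$, each step multiplies $y_m$ by at most $1-2^{bj}/(2K'T)$. So $y_m$ passes from below $2K'4^{j+1}$ to below $2K'4^j$ within $1+3K'T2^{-bj}$ steps. As $y_0\le n^2$, summing over $j\ge j_0$ gives
$$ y_m\le2K'4^{j_0}\qquad\text{whenever}\qquad m\ge C\log N+CK'T2^{-bj_0}. $$
Hence $\max_xy_{\lfloor tT\rfloor}$ is tight for every $t>0$. Now (b) follows from the bound $(1-\lambda)\lambda^{2m}\le1/m$ for $\lambda\in[0,1]$.

Finally, (a) with $j=0$ gives $1-\lambda_G\ge1/(KT)$. Together with $2\Delta_x(m+m')\le\sqrt{y_m}\,\lambda_G^{m'}$, this proves (c).
\end{proof}

For $d<s<2d$, take $q=2d/\alpha$ in \eqref{moment}. This gives
$$ \E Y_j\le C2^{j/q}v_j^{\alpha/d}=CN^\alpha2^{-j\alpha/(2d)} . $$
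Thus Proposition \ref{nash} applies with $T=N^\alpha$, and $\tau/N^\alpha$ is tight.

\subsection{Counting Eigenvalues}

For $0<\eta\le d$, let $G^\eta$ be $G$ without its edges of length greater than $\eta N$. Let $L^\eta$ and $\En^\eta$ be its Laplacian and Dirichlet form. Note that $G^d=G$.

\begin{lem}\label{weyl}
Let $\varphi:[0,\infty)\to(0,\infty)$ be smooth and decrease to $0$. Then, with $C$ independent of $\eta$ and $\varphi$,
$$ \frac1n\E\tr\varphi(L^\eta)\le\frac{C\varphi(0)}{\eta^dn}+C\int_0^1\varphi(\lambda)\lambda^{d/\alpha-1}d\lambda . $$
The same bound, with $\eta=d$, holds for $\frac1n\E\tr\varphi(2(1-P))$.
\end{lem}

\begin{proof}
Let $\mathcal N(\lambda)$ be the largest dimension of a space of functions on which $\En^\eta(f)\le\lambda\norm f_D^2$. For either operator, this bounds the number of eigenvalues in $[0,\lambda]$. As $\mathcal N\le n$, integration by parts reduces the lemma to
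$$ \E\mathcal N(\lambda)\le Cn/v,\qquad\text{where } v=\min\{\lambda^{-d/\alpha},c\eta^dn\}. $$
We choose $c$ so small that $v\le n$, and that $G_Q\subset G^\eta$ whenever $Q\in\Q_j$ and $v_j\le v$.

Call $Q\in\Q_j$, $j<J$, \emph{bad} if $v_j>v$ or
$$ \vol(Q)r_Q>c_0v^{\alpha/d}(v_j/v)^{\alpha/(2d)} . $$
Suppose that $\Pi_0f=0$ and that $f$ has equal means on the children of each bad box. If $c_0$ is small enough, then \eqref{haar} gives
$$ \norm f_D\le\sum_{j:v_j\le v}\Big(c_0v^{\alpha/d}(v_j/v)^{\alpha/(2d)}\En^\eta(f)\Big)^{1/2}\le\Big(\frac{\En^\eta(f)}{2\lambda}\Big)^{1/2}. $$
So $\mathcal N(\lambda)$ is at most one more than the number of bad boxes. There are at most $2n/v$ boxes with $v_j>v$. By \eqref{moment} with $q=4d/\alpha$, any other box is bad with probability at most $C(v_j/v)^2$. Since $\sum_{j:v_j\le v}(n/v_j)(v_j/v)^2\le2n/v$, we are done.
\end{proof}

\begin{cor}\label{return}
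For $d<s<2d$, simple random walk on $G_\infty$ has expected return probability at most $Cm^{-d/(s-d)}$ at time $2m$.
\end{cor}

\begin{proof}
Lemma \ref{weyl} with $\varphi(\lambda)=e^{-m\lambda}$ gives $\E P^{2m}(0,0)\le C/n+Cm^{-d/\alpha}$. Letting $N\to\infty$ proves the bound for the lazy walk on $G_\infty$. In $2m$ steps, the lazy walk moves an even number of times with probability $1/2$. The return probabilities of the simple walk are non-increasing along even times, so they satisfy the same bound up to a factor $2$.
\end{proof}

\section{The Limit}\label{limit}

In this section $d<s<\min\{2d,d+2\}$, $T=N^\alpha$ and $A=T(1-P)$. A function on $\T$ is also viewed as a function on $V$, through $x\mapsto x/N$. By Chebyshev's inequality, $\vol/n\to\bar D$ and $\pi(\phi)\to\int_\T\phi$ in probability, for every Riemann integrable $\phi$.

\subsection{Approximate Eigenfunctions}

Let $\mathcal B=\{w:\ip{w,(1+A)w}_\pi\le1\}$.

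\begin{prop}\label{homog}
Let $F(z)$ be $\cos(2\pi k\cdot z)$ or $\sin(2\pi k\cdot z)$, and let $\eps>0$. For all large $N$, with probability at least $1-\eps$ there is a function $f$ on $V$ with
$$ \norm{f-F}_\pi\le\eps\qquad\text{and}\qquad\sup_{w\in\mathcal B}|\ip{Af-\gamma_kF,w}_\pi|\le\eps . $$
\end{prop}

\begin{proof}
We use two parameters $\eta,\mu\in(0,1)$. We let first $N\to\infty$, then $\mu\to0$, and then $\eta\to0$. A quantity is \emph{negligible} if it tends to $0$ in probability in this iterated limit. We work on the event $\vol\le2\bar Dn$, on which every $w\in\mathcal B$ satisfies
\begin{equation}\label{test}
\norm w^2\le Cn,\qquad\En(w)\le Cn/T .
\end{equation}

Below, $e$ and $e'$ range over pairs at distance greater than $\eta N$. Orient each such pair $e=(x,y)$ arbitrarily, and put $\chi_e=\one_x-\one_y$. Then $p_e\le C_\eta/(nT)$ and $L=L^\eta+\sum_e\omega_e\chi_e\chi_e^\top$. Let $g=(L^\eta+\mu)^{-1}$ and $S=\mu g$; the matrix $S$ is symmetric and stochastic. Define
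$$ I_e=\frac{\ip{\chi_e,F}}{1+\ip{\chi_e,g\chi_e}},\qquad\sigma=\sum_e\omega_eI_e\chi_e,\qquad f=F-g\sigma . $$
One should think of $I_e$ as the current through $e$. It depends only on $G^\eta$, and $|I_e|\le2$.

Write $\sigma=\bar\sigma+\tilde\sigma$, where $\bar\sigma=\sum_ep_eI_e\chi_e$. Given $G^\eta$, the vector $\tilde\sigma$ is centered. Since the Laplacian of the complete graph has norm $n$,
\begin{equation}\label{cov}
\norm{\bar\sigma}_\infty\le C_\eta/T,\qquad \big\Vert\E[\tilde\sigma\tilde\sigma^\top\mid G^\eta]\big\Vert_{\mathrm{op}}\le C_\eta/T .
\end{equation}
In particular $\E\norm{g\sigma}^2\le C_{\eta,\mu}n/T$. All degrees are a.a.s.\ at most $\log^2N$, so $\norm{f-F}_\pi\to0$ in probability.

Put $\zeta_e=\sum_{e'\ne e}\omega_{e'}I_{e'}\ip{\chi_e,g\chi_{e'}}$. If $\omega_e=1$, the choice of $I_e$ gives $\ip{\chi_e,f}=I_e-\zeta_e$. Also $L^\eta f=L^\eta F-\sigma+S\sigma$. Hence
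\begin{equation}\label{four}
Lf=L^\eta F-\sum_e\omega_e\zeta_e\chi_e+S\tilde\sigma+S\bar\sigma .
\end{equation}
We pair each term with $\frac Tnw$. All estimates are uniform in $w\in\mathcal B$.

\medskip\noindent{\bf Term 1.} By Cauchy--Schwarz and \eqref{test}, the square of the contribution is at most $C\frac Tn\En^\eta(F)$. Its mean is at most
$$ CTN^{-2}\sum_{0<\norm z\le\eta N}\norm z^{2-s}\le C\eta^{2-\alpha}. $$
As $\alpha<2$, this term is negligible.

\medskip\noindent{\bf Term 2.} The square of the contribution is at most $C\frac Tn\sum_e\omega_e\zeta_e^2$. Since $\sum_x|g\chi_e(x)|\le2/\mu$, we have
$$ |\ip{\chi_e,g\chi_{e'}}|\le2/\mu,\qquad\sum_{e'}p_{e'}|\ip{\chi_e,g\chi_{e'}}|\le C_{\eta,\mu}/T . $$
Thus $\E[\zeta_e^2\mid G^\eta]\le C_{\eta,\mu}/T$. Now $\omega_e$ is independent of $\zeta_e$, and $\sum_ep_e\le C_\eta n/T$. So $\frac Tn\sum_e\omega_e\zeta_e^2$ has mean at most $C_{\eta,\mu}/T$, and this term is negligible.

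\medskip\noindent{\bf Term 3.} Apply Cauchy--Schwarz to the form $L^\eta+1/T$. The square of the contribution is at most $C\frac Tn\ip{S\tilde\sigma,(L^\eta+1/T)^{-1}S\tilde\sigma}$. By \eqref{cov} and Lemma \ref{weyl}, its mean is at most
$$ \frac{C_\eta}n\E\tr\big[S^2(L^\eta+1/T)^{-1}\big]\le C_\eta\frac Tn+C_\eta\int_0^1\frac{\mu^2}{(\lambda+\mu)^2}\lambda^{d/\alpha-2}d\lambda . $$
As $\alpha<d$, we have $T/n\to0$, and the integral tends to $0$ with $\mu$ by dominated convergence. So this term is negligible too.

\medskip\noindent{\bf Term 4.} We have $\norm{Sw-w}^2\le\En(w)/\mu\le Cn/(\mu T)$. By \eqref{cov} we may therefore replace $S\bar\sigma$ with $\bar\sigma$. Now
$$ T\bar\sigma(x)=\sum_{y:\norm{x-y}>\eta N}\frac{Tp_{xy}\,(F(x)-F(y))}{1+g(x,x)+g(y,y)-2g(x,y)} . $$
Deleting $2g(x,y)$ changes this by at most $C_\eta/(\mu n)$, because $\sum_yg(x,y)=1/\mu$.

To understand $g(x,x)$, expand it over closed walks in $G^\eta$:
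$$ g(x,x)=\sum_{l\ge0}\ \sum_{x=x_0\sim\dots\sim x_l=x}\ \prod_{i=0}^l\frac1{\deg_{G^\eta}(x_i)+\mu}. $$
Let $R_\mu$ be the corresponding sum at the origin of $G_\infty$. The terms with $l>l_0$ add up to at most $1/\mu$ times the probability that the walk with generator $-L^\eta$, started at $x$, jumps more than $l_0$ times before an independent exponential time of rate $\mu$. The uniform measure is stationary for this walk. By translation invariance and Markov's inequality, these terms have total expectation at most $C/(\mu^2l_0)$.

The remaining terms depend only on the ball of graph radius $l_0+1$ about $x$. Since $s>d$, such balls about finitely many points whose mutual distances diverge converge in law to independent balls of $G_\infty$. Hence the values of $g(x,x)$ at such points converge in law to independent copies of $R_\mu$.

Put $\kappa_\mu=\E[(1+R_\mu+R_\mu')^{-1}]$, with $R'_\mu$ an independent copy of $R_\mu$. Define $\psi_\eta(k)$ like $\psi(k)$, but integrating only over $\norm z>\eta$. Computing the first two moments, we get for every fixed dyadic rectangle $\hat Q$ that, in probability,
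$$ \frac1n\sum_{x\in Q}T\bar\sigma(x)\to\kappa_\mu\int_{\hat Q}\int_{\norm z>\eta}\beta\,\frac{F(x)-F(x+z)}{\norm z^s}\,dz\,dx=\kappa_\mu\psi_\eta(k)\int_{\hat Q}F . $$
Consequently the function
$$ a=T\bar\sigma-\kappa_\mu\psi_\eta(k)\bar D^{-1}\deg\cdot F $$
satisfies $\frac1n\sum_{x\in Q}a(x)\to0$ in probability, and $\norm a^2/n$ is tight.

Write $w=\Pi_jw+(w-\Pi_jw)$ and apply Proposition \ref{nash}(a). For fixed $j$, $\frac1n\ip{a,\Pi_jw}\to0$ uniformly on $\mathcal B$, while $\frac1n|\ip{a,w-\Pi_jw}|$ is at most $2^{-bj/2}$ times a tight variable. Hence $\sup_{w\in\mathcal B}\frac1n|\ip{a,w}|\to0$ in probability.

\medskip
Since $\ip{Af,w}_\pi=\frac n{2\vol}\cdot\frac Tn\ip{Lf,w}$, the four estimates and \eqref{four} show that
$$ \sup_{w\in\mathcal B}\Big|\ip{Af,w}_\pi-\frac{\kappa_\mu\psi_\eta(k)}{2\bar D}\ip{F,w}_\pi\Big| $$
is negligible. As $\mu\downarrow0$, $R_\mu$ increases to the expected number of visits of simple random walk to $0$, divided by $\deg(0)$. This is $R$. So $\kappa_\mu\to\kappa$. Also $\psi_\eta(k)\to\psi(k)$ as $\eta\to0$, which completes the proof.
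\end{proof}

\begin{cor}\label{semigroup}
If $m/T\to t>0$, then $\norm{P^m\phi-H_t*\phi}_\pi\to0$ in probability for every trigonometric polynomial $\phi$.
\end{cor}

\begin{proof}
It suffices to treat $\phi=F$ as in Proposition \ref{homog}. Let $\gamma=\gamma_k$. The function $f$ given there satisfies
$$ \norm{(1+A)^{-1/2}(A-\gamma)f}_\pi\le(1+\gamma)\eps . $$
For $a\in[0,T]$ and large $N$,
$$ |(1-a/T)^m-(1-\gamma/T)^m|\le\min\{1,2t|a-\gamma|\}\le C_{t,\gamma}\frac{|a-\gamma|}{\sqrt{1+a}} . $$
By the spectral theorem, $\norm{P^mf-(1-\gamma/T)^mf}_\pi\le C_{t,\gamma}\eps$. Finally, $P$ is a contraction, $\norm{f-F}_\pi\le\eps$, and $H_t*F=e^{-t\gamma}F$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Here $o(1)$ denotes a quantity tending to $0$ in probability. Fix a dyadic rectangle $\hat Q$, and let $m/T\to t>0$. Approximate $\one_{\hat Q}$ in $L^1(\T)$ by trigonometric polynomials. Since $P^m$ and convolution with $H_t$ are $L^1$ contractions, Corollary \ref{semigroup} gives
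\begin{equation}\label{box}
\Big\Vert P^m\frac{\one_Q}{\pi(Q)}-1\Big\Vert_{L^1(\pi)}=\int_\T\Big|H_t*\frac{\one_{\hat Q}}{|\hat Q|}-1\Big|+o(1).
\end{equation}
The left side is at most $2\Delta(m)$, by convexity. The integral is at most $2\Phi(t)$, and tends to $2\Phi(t)$ as $\hat Q$ shrinks to the origin. Thus $\Delta(m)\ge\Phi(t)-o(1)$.

For the opposite inequality, fix $0<u<t$ and $\eps>0$, and let $m_0=\lfloor uT\rfloor$. By Proposition \ref{nash}(a),(b) there is a fixed $j$ such that, with probability at least $1-\eps$,
$$ \norm{h^x_{m_0}-\Pi_jh^x_{m_0}}_\pi\le\eps\quad\text{for all }x . $$
The function $\Pi_jh^x_{m_0}$ is a non-negative combination of the $2^j$ densities $\one_Q/\pi(Q)$, with total weight within $\eps$ of $1$. Apply \eqref{box} to each of them at time $m-m_0$. This yields
$$ 2\Delta(m)\le(1+\eps)\,2\Phi(t-u)+2\eps+o(1). $$
Letting $\eps,u\to0$ proves the first limit in the theorem. The second follows because $\Delta$ is monotone and $\Phi$ is continuous and strictly decreasing.

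Let $\gamma_*=\min_{k\ne0}\gamma_k$ and $m=\lfloor tT\rfloor$. Corollary \ref{semigroup}, applied to a mode attaining this minimum, gives $\lambda_G^m\ge e^{-t\gamma_*}-o(1)$. For $t\ge1$, \eqref{gap} gives
$$ \lambda_G^m\le2\Phi(t)+o(1)\le Ce^{-t\gamma_*}+o(1), $$
with $C$ independent of $t$. Take logarithms and let $t\to\infty$ to obtain the third limit. \qed

\section{The Phase Transitions}\label{phase}

We now take $d=1$ and prove the three remaining cases of Theorem \ref{diagram}. The first two use a bound of Bandeira and van Handel \cite[Corollary 3.12 and Remark 3.13]{BvH}. Let $X$ be a symmetric $N\times N$ matrix whose entries on and above the diagonal are independent, centered and bounded by $1$. If the variances in each row sum to at most $v$, then
\begin{equation}\label{bvh}
\Pr\big[\norm X_{\mathrm{op}}\ge C\sqrt v+t\big]\le Ne^{-t^2/C}.
\end{equation}

\subsection{The Case $s<1$}

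\begin{prop}
If $0<s<1$, then a.a.s.\ $\tau\le C$.
\end{prop}

\begin{proof}
The graph $G$ contains an Erd\H os--R\'enyi graph $G'$ with edge probability $p_*=\min p_{xy}\asymp N^{-s}$. A.a.s.\ all degrees in $G'$ are $(1+o(1))Np_*$, and all degrees in $G$ are at most $CNp_*$. So $P\ge cP'$ entrywise, where $P'$ is simple random walk on $G'$.

By \eqref{bvh}, the adjacency matrix of $G'$ is a.a.s.\ within $C\sqrt{Np_*}$ of a rank one matrix in operator norm. Hence all eigenvalues of $P'$ but the top one have modulus $O(N^{-(1-s)/2})$. For $m=\lceil4/(1-s)\rceil$, the spectral decomposition gives $(P')^m(x,y)\ge1/(2N)$ for all $x,y$. Thus $P^m(x,y)\ge c/N$, and $\Delta(lm)\le(1-c)^l$ for every $l$.
\end{proof}

\subsection{The Case $s=1$}

Put $\ell=\log N$, $\bar L=\E L$ and $\bar\En=\E\En$. The mean degree is $\bar D_N\sim2\beta\ell$. The matrix $\bar L$ is circulant, with eigenvalues
\begin{equation}\label{symbol}
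\bar\lambda_k=\sum_{z\neq0}p_{0z}\big(1-\cos(2\pi kz/N)\big)\ge c\log(1+|k|),\qquad|k|\le N/2 .
\end{equation}
Indeed, for $k\ne0$ each dyadic range of $z$ between $CN/|k|$ and $N/2$ contributes at least $c$, and $\bar\lambda_k\ge N\min_zp_{0z}\ge c$. Let $W$ be the space of real trigonometric polynomials of degree at most $N^{1/10}$.

Call a symmetric bilinear form $U$ that depends on $G$ \emph{regular} if, whenever $\norm F_\infty,\norm{F'}_\infty\le1$, adding one edge changes $U(F,F')$ by at most $(\ell+\max\deg)^C$. Write $U(F)=U(F,F)$. For a regular form, the Efron--Stein inequality gives $\Var U(F,F')\le N\ell^{C'}$. Sum this over the $O(N^{1/5})$ pairs of sines and cosines in $W$ and use Markov's inequality. We find that a.a.s.
\begin{equation}\label{regular}
|U(F)-\E U(F)|\le N^{-1/3}\norm F^2\quad\text{for all }F\in W .
\end{equation}

\begin{lem}\label{split}
A.a.s.\ there is a linear map $f\mapsto F\in W$ such that, for all $f$,
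$$ \bar\En(F)+\norm{f-F}_D^2\le C\En(f). $$
\end{lem}

\begin{proof}
By \eqref{symbol}, choose $c_0\in(0,1)$ with $\bar\lambda_k\ge c_0\bar D_N$ for $|k|>N^{1/10}$. Let
$$ B=\{x:\deg(x)<(1-c_0/4)\bar D_N\}. $$
By Chernoff's bound and \eqref{bvh}, a.a.s.\ $\max\deg\le C\ell$ and $\norm{\omega-\E\omega}_{\mathrm{op}}\le C\sqrt\ell$.

We first control $B$. The expected number of trees in $G$ with $M+1$ vertices is at most $C_MN\ell^M$. Given such a tree, the edges leaving it from different vertices are independent. So, for large $N$, any $M$ specified vertices of the tree all lie in $B$ with probability at most $N^{-cM}$, where $c$ does not depend on $M$. Fix $M$ large. Then a.a.s.\ all components of $G_B$ have at most $M$ vertices, and every vertex has at most $M$ neighbors in $B$. It follows that for every function $w$,
\begin{equation}\label{bad}
\norm{w\one_B}_D^2\le C\En(w)+C\norm{w\one_{B^c}}^2 .
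\end{equation}
To see this, let $x\in B$. If $\deg(x)\ge2M$, then
$$ \deg(x)w(x)^2\le4\sum_{y\sim x,\,y\notin B}\big[(w(x)-w(y))^2+w(y)^2\big]. $$
If $\deg(x)<2M$, apply Cauchy--Schwarz along a shortest path from $x$ to $B^c$, which has length at most $M$. Each edge, and each vertex of $B^c$, is used a bounded number of times in these estimates.

Next, $\En$ is regular, and so is
$$ U(F)=\ell^{-1}\norm{(L-\bar L)F}^2+\sum_{x\in B}\sum_{y\sim x}(F(x)-F(y))^2 . $$
We have $\E U(F)\le(2/\ell+2N^{-c})\bar\En(F)$, because $\Pr[x\in B\mid x\sim y]\le N^{-c}$. Both forms are unchanged by adding a constant to $F$, and $\bar\En(F)\ge c\norm F^2$ when $F$ has mean zero. By \eqref{regular}, a.a.s.\ and uniformly on $W$,
\begin{equation}\label{low}
\En(F)=(1+o(1))\bar\En(F),\qquad U(F)=o(1)\bar\En(F).
\end{equation}

Given $f$, choose $F\in W$ by least squares on $B^c$, taking the solution of least norm. Put $w=f-F$ and $w'=w\one_{B^c}$, so that $w'\perp W$. As $w'$ vanishes on $B$,
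$$ \En(w')\ge\bar\En(w')-\big(c_0\bar D_N/4+C\sqrt\ell\big)\norm{w'}^2\ge c\ell\norm{w'}^2 . $$
On the other hand, by \eqref{bad},
$$ \En(w')\le2\En(w)+4\norm{w\one_B}_D^2\le C\En(w)+C\norm{w'}^2 . $$
Hence $\ell\norm{w'}^2\le C\En(w)$. Using \eqref{bad} once more, $\norm w_D^2\le C\En(w)$.

Finally, $\bar LF\in W$ is orthogonal to $w'$, so
$$ |\ip{LF,w}|=\big|\ip{(L-\bar L)F,w'}+\ip{LF,w\one_B}\big|\le C\sqrt{U(F)\En(w)} . $$
By \eqref{low}, $\En(f)=\En(F)+2\ip{LF,w}+\En(w)\ge\frac12\big(\bar\En(F)+\En(w)\big)$.
\end{proof}

\begin{prop}
If $s=1$, then a.a.s.\ $c\log N\le\tau\le C\log N$.
\end{prop}

\begin{proof}
For $f(x)=\cos(2\pi x/N)$, Chebyshev's inequality shows that a.a.s.\ $\En(f)\le CN$ and $\min_a\norm{f-a}_D^2\ge cN\ell$. So \eqref{gap} gives the lower bound.

For the upper bound we first treat a typical starting point. Let $1\le j\le N$. Suppose that the function $F$ of Lemma \ref{split} has no frequencies $|k|<j$; this imposes at most $2j-1$ linear conditions on $f$. Then, by \eqref{symbol},
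$$ \norm f_D^2\le C\ell\norm F^2+C\En(f)\le\frac{C\ell}{\log(1+j)}\En(f). $$
So the eigenvalues $1=\lambda_1\ge\lambda_2\ge\cdots$ of $P$ satisfy $1-\lambda_i\ge c(\log i)/\ell$. Since $\sum_x\pi(x)(2\Delta_x(m))^2\le\sum_{i\ge2}\lambda_i^{2m}$, there is $C_1$ such that, for $m=\lceil C_1\ell\rceil$, a.a.s.
\begin{equation}\label{avg}
\sum_x\pi(x)\Delta_x(m)\le1/100 .
\end{equation}

Next we allow starting densities of the form $F^2$ with $F\in W$. Consider
$$ U'(F)=\sum_x\deg(x)\big(\Delta_x(m)-1/20\big)F(x)^2 . $$
Adding an edge $\{y,z\}$ changes $\pi$ by at most $2/\vol$ in total variation. It changes $P^m(x,\cdot)$ by at most the probability that the walk from $x$ visits $\{y,z\}$ before time $m$. By stationarity, these probabilities, weighted by $\deg(x)$, sum to at most $m(\deg(y)+\deg(z))$. So $U'$ is regular.

By translation invariance, $\E U'(F)=a_N\norm F^2$ for some number $a_N$. By \eqref{avg}, a.a.s.\ $U'(1)\le-N/25$. Thus \eqref{regular} gives first $a_N\le-1/25+N^{-1/3}$, and then, a.a.s.,
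\begin{equation}\label{weighted}
\sum_x\pi(x)F(x)^2\Delta_x(m)\le\tfrac1{20}\norm F_\pi^2\quad\text{for all }F\in W .
\end{equation}

It remains to reach such a density from an arbitrary vertex $x$. We use an entropy inequality of Miclo \cite{Miclo}. Write $\Ent_\nu h=\nu(h\log h)-\nu(h)\log\nu(h)$, and recall that $\Ent_\nu h\ge\Var_\nu\sqrt h$ for $h\ge0$. Then
$$ \Ent_\pi h-\Ent_\pi Ph=\sum_y\pi(y)\Ent_{P(y,\cdot)}h\ge\ip{\sqrt h,(1-P^2)\sqrt h}_\pi\ge\frac{\En(\sqrt h)}{2\vol}. $$
As $\Ent_\pi h_0^x\le2\ell$, for any $C_2$ there is $i\le C_2\ell$ with $\En(\sqrt{h^x_i})/\vol\le4/C_2$. If $C_2$ is large, Lemma \ref{split} provides $F\in W$ with $\norm{\sqrt{h_i^x}-F}_\pi\le1/100$. By \eqref{weighted},
$$ \Delta_x(i+m)\le\sum_y\pi(y)h^x_i(y)\Delta_y(m)\le\tfrac1{10}\norm F_\pi^2+2\big\Vert\sqrt{h^x_i}-F\big\Vert_\pi^2<\tfrac14 . \qedhere $$
\end{proof}

\subsection{The Case $s=2$}

Ding, Fan and Huang \cite{DFH} study the graph $G'$ on $\Z$ that contains the lattice edges, and in which points at distance $k\ge2$ are joined independently with probability $p'_k=1-(1-k^{-2})^\beta$. Let $R'$ now denote effective resistance in $G'$, with a subscript when only the edges inside an interval are used. They prove that there is $\delta=\delta(\beta)\in(0,1)$ such that, for all $l\ge1$ and $\eps>0$,
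\begin{equation}\label{dfh}
\max_{x,y\in[0,l)}\E R'_{[0,l)}(x,y)\le Cl^\delta,\qquad\Pr\big[R'(0,[-l,l]^c)\ge c_\eps l^\delta\big]\ge1-\eps .
\end{equation}
The second bound is part of their Theorem 1.1. The first is their estimate of the quantity $\Lambda(l)$, through which that theorem is proved (see \cite[Section 1.2]{DFH}).

\begin{prop}
If $s=2$, then $\tau/N^{1+\delta}$ and $N^{1+\delta}/\tau$ are tight.
\end{prop}

\begin{proof}
Our edge probabilities differ slightly from $p'_k$, so we first transfer \eqref{dfh}. We have $0\le p'_k-(1-e^{-\beta/k^2})\le Ck^{-4}$. Hence $G_\infty$ is obtained from $G'$ by deleting each non-lattice edge $e$ independently, with probability at most $C|e|^{-2}$, where $|e|$ is its length.

Given a flow $\varphi$ in $G'$, reroute each deleted edge along the lattice edges that it spans. Write $e\ni z$ if $e$ spans the lattice edge $z$. Given $G'$, the expected energy of the new flow is at most
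$$ 2\sum_e\varphi_e^2+C\sum_z\Big[\sum_{e\ni z}|e|^{-2}\varphi_e^2+\Big(\sum_{e\ni z}|e|^{-2}|\varphi_e|\Big)^2\Big]\le C\sum_e\varphi_e^2 . $$
Here we bounded the square by $\big(\sum_{e\ni z}|e|^{-3}\big)\big(\sum_{e\ni z}|e|^{-1}\varphi_e^2\big)$, whose first factor is at most $C$. On an arc $Q$ of the cycle, $G_Q$ stochastically dominates $G_\infty$ restricted to an interval of the same length. So the effective resistance $R_Q$ in $G_Q$ satisfies
\begin{equation}\label{arc}
\E R_Q(x,y)\le C|Q|^\delta\qquad(x,y\in Q).
\end{equation}

{\bf Upper bound.} By convexity and \eqref{arc}, $\E r_Q\le C|Q|^\delta$. Adding edges increases $\vol(Q)$ and decreases $r_Q$. So Harris's inequality gives $\E[\vol(Q)r_Q]\le C|Q|^{1+\delta}$. Summing over $Q\in\Q_j$, we get $\E Y_j\le CN^{1+\delta}2^{-\delta j}$. Now apply Proposition \ref{nash}(c) with $T=N^{1+\delta}$.

{\bf Lower bound.} Let $l=\lfloor N/5\rfloor$. After the complement of $[-l,l]$ is glued to a point, $G$ can be coupled to be a subgraph of $G'$. By \eqref{dfh}, with probability at least $1-\eps$ there is a function $f$ on the cycle with
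$$ f(0)=1,\qquad f=0\text{ outside }[-l,l],\qquad\En(f)\le C_\eps N^{-\delta}. $$
Let $Q=[0,\rho N)$. We have $(1-f(x))^2\le R_Q(0,x)\En(f)$ for $x\in Q$. By \eqref{arc} and Markov's inequality, we can choose $\rho=\rho(\eps)>0$ so that, with probability at least $1-2\eps$, the average of $(1-f)^2$ over $Q$ is at most $1/8$. Then $f\ge1/2$ on at least half of $Q$, while $f=0$ on at least half of the cycle. Thus $\min_a\norm{f-a}_D^2\ge c\rho N$. By \eqref{gap}, $1-\lambda_G\le C_\eps N^{-1-\delta}$, and so $\tau\ge c_\eps N^{1+\delta}$.
\end{proof}

\end{document}
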